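\documentclass[a4paper, 11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{LetterTheorem}{Theorem}
\renewcommand{\theLetterTheorem}{\Alph{LetterTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
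\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Du}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Km}{\mathcal{K}^{-,b}}
\newcommand{\Kp}{\mathcal{K}^{+,b^\ast}}
\newcommand{\KKp}[1]{\mathcal{K}(\proj #1)}
\newcommand{\Hp}[1]{\mathcal{H}(\proj #1)}
\newcommand{\HP}[1]{\mathcal{H}_{\mathcal{P}}(\proj #1)}
\newcommand{\Hstp}[1]{\mathcal{H}_{\mathrm{stp}}(\proj #1)}
\newcommand{\nuK}{\nu_{\mathcal{K}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
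\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title[Triangulated hull and Nakayama closure]{The triangulated hull and the Nakayama closure of the stable module category over coherent and noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E05, 16E35, 16G10, 16P40, 18G65, 18G80}
\keywords{stable module category, homotopy category, coherent ring, dualizing complex, reduced rank, Grothendieck group}

\begin{document}

\begin{abstract}
Kato's model of the stable module category is a subcategory of the homotopy category of finitely generated projective modules. For finite dimensional algebras, Nitsche determined its triangulated hull and its Nakayama closure. We determine the hull over every ring that is coherent on one side, and the Nakayama closure over every noetherian ring with an Auslander dualizing complex whose grade is left-right symmetric. Without these hypotheses, neither category need be closed under direct summands. We also identify the quotient by the hull with a bounded derived category. For finite dimensional algebras, we compute the Grothendieck groups of both categories and answer a question of Nitsche on triangulated equivalences.
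\end{abstract}

\maketitle

\section*{Introduction}
Over a self-injective algebra, complete resolutions identify the stable module category with a triangulated subcategory of the homotopy category of projective modules. For other rings $R$, a substitute is due to Kato \cite{Kato1}. It is the subcategory $\LL_R$ of $\KKp R$ formed by the complexes that are exact in negative degrees and whose dual is exact in the remaining degrees. If $R$ is coherent on both sides, then $\LL_R \simeq \stmod R$. In general, $\LL_R$ is closed neither under shifts nor under cones.

Let $\Hp R$ consist of the complexes that are exact in all sufficiently small degrees and whose dual is exact in all sufficiently large degrees. For a finite dimensional algebra $A$, Nitsche \cite[Theorems 2.9 and 4.6]{Nitsche} proved two statements. The triangulated hull of $\LL_A$ is the part $\HP A$ of $\Hp A$ that is left perpendicular to the projective-injective modules. Closing it under a Nakayama functor $\nuK$ gives the part $\Hstp A$ that is left perpendicular to the strongly projective-injective modules. The proofs use composition series and the complexes in $\LL_A$ attached to injective hulls of simple modules. These are unavailable once injective hulls cease to be finitely generated, and we know of no later extension of the two statements.

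We replace projective-injective modules by injective modules of arbitrary size that are level in the sense of \cite{BGH}. Over a left coherent ring, level simply means flat. This defines $\HP R$ for every ring; see Definition~\ref{Def:HP}. The functor $\nuK$ and the category $\Hstp R$ are defined by means of a dualizing complex. We call such a complex \textit{admissible} if it satisfies the Auslander condition and its grade is left-right symmetric; see Definition~\ref{Def:admissible}.

\begin{LetterTheorem}[Theorems \ref{Thm:hull} and \ref{Thm:closure}] \label{Int:A}
Let $R$ be a ring.
\begin{itemize}
\item[(1)] If $R$ is right coherent, then $\HP R$ is the triangulated subcategory of $\KKp R$ generated by $\LL_R$.
\item[(2)] If $R$ is noetherian with an admissible dualizing complex, then $\Hstp R$ is the smallest $\nuK$-closed triangulated subcategory of $\KKp R$ containing $\LL_R$.
\end{itemize}
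\end{LetterTheorem}

No direct summands are adjoined in either statement. Left coherent rings are covered by duality. Part (2) applies to every module-finite algebra over a commutative noetherian ring with a dualizing complex, and to every factor ring of the enveloping algebra of a finite dimensional Lie algebra. For finite dimensional algebras we recover Nitsche's result. The main step in (2) is to show that an admissible dualizing complex permutes Goldie's reduced ranks at the minimal primes, which take the place of composition multiplicities.

One would like to have such descriptions for all rings and all dualizing complexes, possibly with other test objects. Since perpendicular categories are closed under direct summands, the next result rules this out.

\begin{LetterTheorem}[Propositions \ref{Prop:ex1} and \ref{Prop:ex2}]
There is a semiprimary ring $R$ such that the triangulated hull of $\LL_R$ is not closed under direct summands. There is a finite dimensional algebra with a dualizing complex such that the Nakayama closure is not closed under direct summands.
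\end{LetterTheorem}

Thus the hypotheses of Theorem~\ref{Int:A} cannot be omitted, although we do not claim that they are necessary for an individual ring. Our remaining results give additional information already for finite dimensional algebras. The first describes all triangulated categories between $\LL_R$ and $\Hp R$. Other Verdier quotients of unbounded homotopy categories have been studied in \cite{IKM,ZZ}, also by truncation arguments.

\begin{LetterTheorem}[Theorem \ref{Thm:quotient}]
Let $R$ be right coherent and let $\cS$ consist of the finitely presented modules without non-zero maps to level injective modules. Then
\[ \Hp R / \HP R \simeq \Db(\rmod R/\cS). \]
The triangulated subcategories of $\Hp R$ containing $\LL_R$ correspond bijectively to the triangulated subcategories of $\Db(\rmod R/\cS)$.
\end{LetterTheorem}

For a finite dimensional algebra $A$, \cite[Theorem 3.3]{Nitsche} identifies $G_0(\HP A)$ with a group $G_0^{\PP}(A)$ presented by modules and perfect exact sequences. We compute this group. Let $\Gamma_A$ be the quotient of $\ZZ^n$ by the rows of the Cartan matrices of $A$ and $A^{\op}$, where $n$ is the number of simple modules.

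\begin{LetterTheorem}[Theorem \ref{Thm:G0}]
Let $A$ be an Artin algebra with $p$ indecomposable projective-injective modules, $s$ of which are strongly projective-injective. Then
\[ G_0(\HP A) \simeq \ZZ^{n-p} \oplus \Gamma_A \quad\text{and}\quad G_0(\Hstp A) \simeq \ZZ^{n-s} \oplus \Gamma_A. \]
\end{LetterTheorem}

It is left open in \cite{Nitsche} whether an equivalence $\Hp A \to \Hp B$ commutes with the Nakayama functor, and this is imposed as a hypothesis in \cite[Theorem 4.13]{Nitsche}. We show that it is automatic.

\begin{LetterTheorem}[Theorem \ref{Thm:equiv}]
Let $A$ and $B$ be finite dimensional $k$-algebras. Every $k$-linear triangulated equivalence $\Hp A \to \Hp B$ restricts to a derived equivalence and commutes with $\nuK$. If both algebras have $\nu$-dominant dimension at least $1$, it restricts to an equivalence $\Hstp A \to \Hstp B$.
\end{LetterTheorem}

Section~\ref{Sec:prelim} fixes notation. The hull and the quotient by it are treated in Section~\ref{Sec:hull}, and the Nakayama closure in Section~\ref{Sec:closure}. Sections~\ref{Sec:G0} and~\ref{Sec:equiv} deal with Grothendieck groups and equivalences. Section~\ref{Sec:examples} contains the two counterexamples.

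\section{Preliminaries} \label{Sec:prelim}

Let $R$ be a ring and $k$ a field. Modules are right modules unless stated otherwise, and they need not be finitely generated. We write $\rmod R$ for the finitely presented modules and $\proj R$ for the finitely generated projective modules. Noetherian means noetherian on both sides.

Subcategories are full and closed under isomorphisms. A triangulated subcategory is \textit{thick} if it is closed under direct summands. The \textit{extension closure} of a class of objects is the smallest subcategory that contains this class and $0$, and contains $Y$ whenever it contains the terms $X$ and $Z$ of a distinguished triangle $X \to Y \to Z \to$.

Put $(-)^\ast = \Hom_R(-,R)$. For a cochain complex $F \in \KKp R$, we denote by $\HH_i(F^\ast)$ the homology of $F^\ast$ at the term $(F^i)^\ast$. The brutal truncations are $\tau_{<0}F$ and $\tau_{\geqslant 0}F$.

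\begin{Definition}
For integers $l \leqslant r$ let
\[ \cH^{[l,r]} = \{ F \in \KKp R \mid \HH^{<l}(F) = 0,\ \HH_{\geqslant r}(F^\ast) = 0 \}. \]
Put $\LL_R = \cH^{[0,0]}$, and let $\cH = \Hp R$ be the union of all $\cH^{[l,r]}$. The subcategories of $\cH$ given by the right bounded and by the left bounded complexes are denoted by $\Km$ and $\Kp$ respectively.
\end{Definition}

The category $\cH$ is thick, each $\cH^{[l,r]}$ is closed under extensions, and $\cH^{[r,r]} = \LL_R[-r]$. The functor $(-)^\ast$ is a duality between $\Hp R$ and $\Hp{R^{\op}}$ which maps $\LL_R$ onto a shift of $\LL_{R^{\op}}$.

Kato's equivalence $\LL_R \to \stmod R$ sends $F$ to $\Cok(F^{-1} \to F^0)$; see \cite[Theorem 2.6]{Kato1} and \cite[Theorem 1.3]{Nitsche}. Its inverse splices a projective resolution of $X$ with the dual of a projective resolution of $\Tr X$. This construction works whenever $R$ is coherent on both sides. Our proofs use the equivalence only for a finite dimensional algebra, in Section~\ref{Sec:examples}.

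A module is of type $FP_\infty$ if it has a resolution by finitely generated projective modules. Following \cite{BGH}, a module $E$ is \textit{level} if $\Tor_1^R(E,M) = 0$ for all left modules $M$ of type $FP_\infty$. If $R$ is left coherent, every finitely presented left module is of type $FP_\infty$, so that the level modules are the flat modules.

\begin{Definition} \label{Def:HP}
Let $\PP_R$ be the class of level injective modules. We define $\HP R$ as the subcategory of all $F \in \cH$ such that every chain map from $F$ to a shift of a module in $\PP_R$ is null-homotopic.
\end{Definition}

Equivalently, $F$ is left perpendicular to all bounded complexes over $\PP_R$. For a finite dimensional algebra, $\PP_R$ consists of the direct sums of finitely generated projective-injective modules. So our definition agrees with \cite[Definition 1.6]{Nitsche}.

\begin{Lemma} \label{Lem:basic}
Let $F \in \KKp R$, let $E$ be an injective module and let $i \in \ZZ$.
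\begin{itemize}
\item[(1)] We have $\Hom_{\cK}(F,E[-i]) \simeq \Hom_R(\HH^i(F),E) \simeq \HH_i(E \otimes_R F^\ast)$.
\item[(2)] If $\HH_{\geqslant i}(F^\ast) = 0$, then $M = \Cok((F^i)^\ast \to (F^{i-1})^\ast)$ is of type $FP_\infty$ and the groups in \textup{(1)} are isomorphic to $\Tor_1^R(E,M)$.
\end{itemize}
In particular, $\LL_R \subseteq \HP R$.
\end{Lemma}
\begin{proof}
All three groups in (1) are the homology of $\Hom_R(F,E) \simeq E \otimes_R F^\ast$ at $\Hom_R(F^i,E)$. In (2), the complex $\cdots \to (F^{i+1})^\ast \to (F^i)^\ast \to (F^{i-1})^\ast$ is a projective resolution of $M$. For $F \in \LL_R$ and $E \in \PP_R$, the groups vanish by (1) if $i<0$ and by (2) if $i \geqslant 0$.
\end{proof}

\section{The hull over a coherent ring} \label{Sec:hull}

In this section, $R$ is right coherent. Thus $\rmod R$ is abelian and closed under finitely generated submodules. Each $X \in \rmod R$ has a projective resolution $P_X \in \Km$, and short exact sequences give distinguished triangles of resolutions. For a Serre subcategory $\cX$ of $\rmod R$ we put
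\[ \cH_\cX = \{ F \in \cH \mid \HH^i(F) \in \cX \text{ for all } i \}. \]
This is a thick subcategory. Let $\cS$ be the Serre subcategory of all $X \in \rmod R$ with $\Hom_R(X,\PP_R) = 0$. Lemma~\ref{Lem:basic} gives $\HP R = \cH_\cS$ and
\begin{equation} \label{Eq:tail}
\HH^i(F) \in \cS \qquad \text{for } F \in \cH^{[l,r]} \text{ and } i \geqslant r.
\end{equation}

We first reduce the problem to projective resolutions. This step is Nitsche's \cite[Lemmas 2.4 and 2.5]{Nitsche}; we include the proof in our setting.

\begin{Lemma} \label{Lem:remove}
Let $F \in \cH^{[l,r]}$.
\begin{itemize}
\item[(1)] For each finitely generated submodule $U$ of $\HH^l(F)$ there is a distinguished triangle $P_U[-l] \to F \to G \to$ with $G \in \cH^{[l,r]}$, with $\HH^l(G) \simeq \HH^l(F)/U$, and with $\HH^i(G) \simeq \HH^i(F)$ for $i>l$.
\item[(2)] The complex $F$ lies in the extension closure of $\LL_R[-r]$ and the complexes $P_{\HH^i(F)}[-i]$ with $l \leqslant i < r$.
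\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} Since $\HH^{<l}(F) = 0$, we have $\Hom_\cK(P_U[-l],F) \simeq \Hom_R(U,\HH^l(F))$. Let $G$ be the cone of the morphism given by the inclusion. The long exact sequence yields $\HH^{<l}(G) = 0$ and the stated cohomology. The complex $P_U[1-l]$ vanishes in degrees $\geqslant l$. Hence the exact sequence $0 \to (P_U[1-l])^\ast \to G^\ast \to F^\ast \to 0$ shows that $\HH_i(G^\ast)$ embeds into $\HH_i(F^\ast) = 0$ for $i \geqslant r$.

\textit{Ad (2).} This is clear for $l = r$. For $l<r$, apply (1) with $U = \HH^l(F)$. Then $G \in \cH^{[l+1,r]}$, and we conclude by induction on $r-l$.
\end{proof}

The next lemma replaces the use of simple modules. Its second half is the standard passage from a Serre subcategory to injective objects; cf.\ \cite{Herzog}.

\begin{Lemma} \label{Lem:filtration}
Let $\cU$ be the class of modules in $\rmod R$ that embed into $\HH^0(L)$ for some $L \in \LL_R$. Then $\cS$ consists of the modules having a finite filtration with factors in $\cU$.
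\end{Lemma}
\begin{proof}
The class $\cU$ is closed under subobjects in $\rmod R$. It is also closed under quotients. Indeed, for $U' \subseteq U \subseteq \HH^0(L)$ in $\rmod R$, Lemma~\ref{Lem:remove}(1) gives $G \in \LL_R$ with $U/U' \subseteq \HH^0(L)/U' \simeq \HH^0(G)$. Therefore the modules with a finite filtration by $\cU$ form a Serre subcategory $\cV$. We have $\cV \subseteq \cS$ by \eqref{Eq:tail}.

Suppose that $X \in \rmod R$ is not in $\cV$. The submodules of $X$ that lie in $\cV$ form a directed set. Their union $K$ is a proper submodule, since $X$ is finitely generated. Let $V \in \cV$. As $V$ is finitely presented, any map $V \to X/K$ lifts to $X/K'$ for some $K' \subseteq K$ in $\cV$. The image $Y/K'$ of the lift lies in $\cV$. Hence $Y \in \cV$ and $Y \subseteq K$, so the map is zero.

Let $E$ be the injective hull of $X/K$. A non-zero map $V \to E$ would restrict to a non-zero map from a cyclic submodule of $V$ to $X/K$. Thus $\Hom_R(\cV,E) = 0$, whereas $\Hom_R(X,E) \neq 0$. To obtain $X \notin \cS$, it remains to see that $E$ is level.

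Let $\cdots \to Q_1 \to Q_0$ be a resolution of a left module $M$ by finitely generated projective modules. Put $L^i = Q_{i+1}^\ast$ for $i \geqslant -1$, and continue to the left by a projective resolution of $\Ker(L^{-1} \to L^0) \in \rmod R$. Then $L \in \LL_R$, and Lemma~\ref{Lem:basic} gives $\Tor_1^R(E,M) \simeq \Hom_R(\HH^0(L),E) = 0$.
\end{proof}

We can now determine the hull, including the shifts needed to build a given complex.

\begin{Theorem} \label{Thm:hull}
Let $R$ be right coherent. For all $l \leqslant r$, the category $\HP R \cap \cH^{[l,r]}$ is the extension closure of the categories $\LL_R[-i]$ with $l \leqslant i \leqslant r$. In particular, $\HP R$ is the triangulated subcategory of $\KKp R$ generated by $\LL_R$.
\end{Theorem}
\begin{proof}
Denote the extension closure by $\mathcal E$. It is contained in $\HP R \cap \cH^{[l,r]}$ by Lemma~\ref{Lem:basic}. Let $l \leqslant i < r$. For $U \in \cU$, Lemma~\ref{Lem:remove}(1) gives a distinguished triangle
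\[ G[-i-1] \to P_U[-i] \to L[-i] \to \]
with $G, L \in \LL_R$. So $P_U[-i] \in \mathcal E$. By Lemma~\ref{Lem:filtration}, we get $P_X[-i] \in \mathcal E$ for all $X \in \cS$. Now Lemma~\ref{Lem:remove}(2) shows that $\cH_\cS \cap \cH^{[l,r]} \subseteq \mathcal E$.
\end{proof}

\begin{Remark}
For a left coherent ring, apply the theorem to $R^{\op}$ and dualize. The hull of $\LL_R$ then consists of all $F \in \cH$ such that $F \otimes_R E$ is acyclic for every level injective left module $E$.
\end{Remark}

We turn to the quotient. Miyachi \cite[Theorem 3.2]{Miyachi} proved that for a Serre subcategory $\cX$ of an abelian category $\mathcal A$, the quotient of $\Db(\mathcal A)$ by the complexes with cohomology in $\cX$ is canonically equivalent to $\Db(\mathcal A/\cX)$.

\begin{Theorem} \label{Thm:quotient}
Let $R$ be right coherent and let $\cX$ be a Serre subcategory of $\rmod R$ containing $\cS$. Applying the quotient functor termwise gives a triangulated equivalence
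\[ \Hp R/\cH_\cX \xrightarrow{\ \sim\ } \Db(\rmod R/\cX). \]
In particular, the triangulated subcategories of $\Hp R$ containing $\LL_R$ correspond bijectively to the triangulated subcategories of $\Db(\rmod R/\cS)$. The same holds for thick subcategories.
\end{Theorem}
\begin{proof}
By \eqref{Eq:tail}, the image of each $F \in \cH$ has bounded cohomology, so the functor is defined. Its composite with
\[ \Psi \colon \Km/(\Km \cap \cH_\cX) \to \cH/\cH_\cX \]
is Miyachi's equivalence. It suffices to prove that $\Psi$ is an equivalence.

For $F \in \cH$ and $m \in \ZZ$, let $F_m \in \Km$ be a projective resolution of the subcomplex $\cdots \to F^{m-1} \to \Ker d^m \to 0$ of $F$. The cone of $F_m \to F$ has cohomology $\HH^i(F)$ in degrees $i>m$ and is exact elsewhere. For large $m$ it lies in $\cH_\cX$ by \eqref{Eq:tail}. Thus $\Psi$ is dense.

Let $G \in \Km$ vanish in degrees $>m$ and let $F \in \cH_\cX$. A chain map $G \to F$ lands in the subcomplex above. Hence it factors up to homotopy through $F_m$, which lies in $\Km \cap \cH_\cX$. This factorization property implies that $\Psi$ is fully faithful \cite[Proposition 10.2.6]{KS}.

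By Theorem~\ref{Thm:hull}, a triangulated subcategory contains $\LL_R$ if and only if it contains $\cH_\cS$. The last assertions are therefore the usual correspondence for a Verdier quotient.
\end{proof}

\begin{Example} \label{Ex:quotient}
(1) Let $A$ be an Artin algebra with duality $\Du$. Choose an idempotent $e$ such that $\Du(Ae)$ is the sum of the indecomposable projective-injective modules. Then $\cS = \{X \mid Xe = 0\}$ and $\Hp A/\HP A \simeq \Db(\rmod eAe)$.

(2) Let $R$ be commutative noetherian. By Matlis duality, the injective hull of $R/\fp$ is flat if and only if $R_\fp$ is artinian and Gorenstein. The hull consists of the complexes in $\cH$ that are acyclic at these primes.
\end{Example}

\section{The Nakayama closure over a noetherian ring} \label{Sec:closure}

In this section, $R$ is noetherian, so $\PP_R$ is the class of flat injective modules. We first index the indecomposable modules in $\PP_R$ by a set $I$ of minimal primes. We then show that the Nakayama functor is governed by an injective map from $I$ to the set of all minimal primes. The Nakayama closure will correspond to the periodic points of this map.

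We use Goldie's theory as presented in \cite{GW}. Let $\Sigma$ be the finite set of minimal primes, let $\fn$ be their intersection, which is nilpotent, and put $\bar R = R/\fn$. The classical quotient ring $Q$ of $\bar R$ is semisimple, with one simple module $T_\fp$ for each $\fp \in \Sigma$. An $\bar R$-module $Y$ is \textit{torsion} if $Y \otimes_{\bar R} Q = 0$. Every finitely generated torsion module is a quotient of a finite sum of modules $\bar R/c\bar R$ with $c$ regular.

Every $X \in \rmod R$ has a finite filtration whose factors $Y$ are $\bar R$-modules with $Y \otimes Q$ zero or simple. To obtain one, refine the filtration $(X\fn^i)_i$ by the preimages of composition series of $(X\fn^i/X\fn^{i+1}) \otimes Q$. We call such a filtration \textit{standard}. The \textit{reduced rank} $\rho_\fp(X)$ is the number of factors with $Y \otimes Q \simeq T_\fp$. It is independent of the filtration and additive on short exact sequences.

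Let $U_\fp$ be any non-zero finitely generated $R$-submodule of $T_\fp$. It is essential in $T_\fp$, and $\rho_\fq(U_\fp) = \delta_{\fp\fq}$. Let $E_\fp$ be the injective hull of $T_\fp$ over $R$. For $J \subseteq \Sigma$ put
\[ \cS_J = \{X \in \rmod R \mid \rho_\fp(X) = 0 \text{ for all } \fp \in J\}, \qquad \cH_J = \cH_{\cS_J}. \]
The analogues for left modules are written $\rho'_\fp$, $U'_\fp$, $E'_\fp$ and so on. The following facts are known; part (3) is due to G.~Krause \cite{Krause}.

\begin{Lemma} \label{Lem:rank}
Let $X \in \rmod R$ and $J \subseteq \Sigma$.
\begin{itemize}
\item[(1)] We have $\Hom_R(X,E_\fp) = 0$ if and only if $\rho_\fp(X) = 0$.
\item[(2)] An injective module $E$ with $\Hom_R(\cS_J,E) = 0$ is a direct sum of modules $E_\fp$ with $\fp \in J$.
\item[(3)] Every additive function $\lambda \colon \rmod R \to \ZZ_{\geqslant 0}$ equals $\sum_{\fp} \lambda(U_\fp)\,\rho_\fp$.
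\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} If $\rho_\fp(X)>0$, a subquotient of $X$ has a non-zero map to $T_\fp$. By injectivity, $X$ has one to $E_\fp$. Conversely, the image of a non-zero map $X \to E_\fp$ meets $T_\fp$, so $\rho_\fp(X)>0$.

\textit{Ad (2).} As $R$ is noetherian, we may assume that $E$ is indecomposable. Let $Y$ be the smallest non-zero term of a standard filtration of a non-zero finitely generated submodule of $E$. The torsion submodule of $Y$ lies in $\cS_J$ and therefore vanishes. So $Y$ embeds into $Y \otimes Q \simeq T_\fp$ for some $\fp$, and $E \simeq E_\fp$. Since $Y \notin \cS_J$, we have $\fp \in J$.

\textit{Ad (3).} For $c$ regular, $c\bar R \simeq \bar R$ gives $\lambda(\bar R/c\bar R) = 0$. Being non-negative, $\lambda$ vanishes on all torsion modules in $\rmod \bar R$. If $Y \otimes Q \simeq T_\fp$ and $\bar Y$ is the image of $Y$ in $T_\fp$, it follows that $\lambda(Y) = \lambda(\bar Y) = \lambda(\bar Y \cap U_\fp) = \lambda(U_\fp)$. Now use a standard filtration.
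\end{proof}

Put $I = \{\fp \in \Sigma \mid E_\fp \text{ is flat}\}$. The next lemma matches the flat injective modules on the two sides; for related dualities see \cite{Iyama}. We shall twice use that mutually inverse matrices with entries in $\ZZ_{\geqslant 0}$ are permutation matrices.

\begin{Lemma} \label{Lem:flatinj}
The following holds.
\begin{itemize}
\item[(1)] The class $\PP_R$ consists of the direct sums of modules $E_\fp$ with $\fp \in I$. Thus $\cS = \cS_I$ and $\HP R = \cH_I$.
\item[(2)] There is an injective map $t \colon I \to \Sigma$ such that, for $\fp \in I$ and $M \in \rmod R^{\op}$, we have $E_\fp \otimes_R M = 0$ if and only if $\rho'_{t(\fp)}(M) = 0$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} Let $E \in \PP_R$ and let $c \in \bar R$ be regular. Left multiplication by $c$ induces an endomorphism $f$ of $\Hom_R(\bar R,E)$, which is surjective because $E$ is injective. Because $E$ is flat, $\Hom_R(\bar R,E) \simeq E \otimes_R \bar R^\ast$ and $\Ker f^m \simeq E \otimes_R \Ker (c^\ast)^m$. The left module $\bar R^\ast$ is noetherian, so these kernels become stationary. A surjective endomorphism with this property is injective. Hence $\Hom_R(\bar R/c\bar R,E) = 0$, and consequently $\Hom_R(\cS_\Sigma,E) = 0$. The assertions follow from Lemma~\ref{Lem:rank}(1,2).

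\textit{Ad (2).} Let $\fp \in I$. Lemma~\ref{Lem:basic}(1), applied to the dual of a projective resolution of $M$, gives
\[ \Hom_R(\Ext^i_{R^{\op}}(M,R),E_\fp) \simeq \Tor_i^R(E_\fp,M) \qquad (i \geqslant 0). \]
Thus $E_\fp \otimes M = 0$ if and only if $\rho_\fp(M^\ast) = 0$, and $\rho_\fp(\Ext^i(M,R)) = 0$ for $i>0$. In particular, $M \mapsto \rho_\fp(M^\ast)$ is additive. By Lemma~\ref{Lem:rank}(3), it equals $\sum_\fq a_{\fp\fq}\,\rho'_\fq$ with $a_{\fp\fq} = \rho_\fp((U'_\fq)^\ast)$.

For $L \in \LL_{R^{\op}}$, flatness and injectivity give $E_\fp \otimes \HH^0(L) \simeq \Hom_R(\HH_0(L^\ast),E_\fp) = 0$. By Lemma~\ref{Lem:filtration} and part (1) for $R^{\op}$, the functor $E_\fp \otimes -$ vanishes on $\cS' = \cS'_{I'}$. Hence $a_{\fp\fq} = 0$ for $\fq \notin I'$. Together with the symmetric statement, we obtain
\[ \rho_\fp(M^\ast) = \sum_{\fq \in I'} a_{\fp\fq}\,\rho'_\fq(M) \quad (\fp \in I), \qquad
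\rho'_\fq(X^\ast) = \sum_{\fp \in I} b_{\fq\fp}\,\rho_\fp(X) \quad (\fq \in I') \]
with coefficients in $\ZZ_{\geqslant 0}$. The kernel and cokernel of $X \to X^{\ast\ast}$ are $\Ext^1(\Tr X,R)$ and $\Ext^2(\Tr X,R)$. So $\rho_\fp(X^{\ast\ast}) = \rho_\fp(X)$ for $\fp \in I$, and likewise on the left. Evaluating at the modules $U_\fp$ and $U'_\fq$ shows that $(a_{\fp\fq})$ and $(b_{\fq\fp})$ are mutually inverse. Hence $\rho_\fp(M^\ast) = \rho'_{t(\fp)}(M)$ for a bijection $t \colon I \to I'$.
\end{proof}

We now introduce the Nakayama functor.

\begin{Definition} \label{Def:admissible}
By a \textit{dualizing complex} we mean a bounded complex $\omega$ of $R$-bimodules such that $\Delta = \RHom_R(-,\omega)$ and $\Delta' = \RHom_{R^{\op}}(-,\omega)$ are quasi-inverse dualities between $\Db(\rmod R)$ and $\Db(\rmod R^{\op})$. Then the bimodule $W = \bigoplus_i \HH^i(\omega)$ is finitely generated on both sides. The \textit{grade} of a finitely generated left or right module $X$ is $j(X) = \inf\{i \mid \Ext^i(X,\omega) \neq 0\}$. We call $\omega$ \textit{admissible} if the following holds, where (a) and (b) refer to finitely generated modules on either side.
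\begin{itemize}
\item[(a)] $j(X) = \min\{j(Y),j(X/Y)\}$ for every submodule $Y$ of $X$.
\item[(b)] $j(\Ext^i(X,\omega)) \geqslant i$ for all $X$ and $i$.
\item[(c)] Every subquotient of the bimodule $W$ has the same grade on both sides.
\end{itemize}
\end{Definition}

\begin{Example}
(1) Let $R$ be a module-finite algebra over a commutative noetherian ring $\Lambda$ with a dualizing complex $\omega_\Lambda$ in the usual sense. Choose $\omega_\Lambda$ as a minimal complex of injective modules. For each prime $\fm$, the injective hull of $\Lambda/\fm$ occurs in a single degree $d(\fm)$, and $d$ is strictly increasing \cite[V.7]{RD}. For $\omega = \Hom_\Lambda(R,\omega_\Lambda)$, both $\Delta$ and $\Delta'$ are given by $\Hom_\Lambda(-,\omega_\Lambda)$. Localization shows that $j(X)$ is the minimum of $d$ on $\operatorname{Supp}_\Lambda X$, and that $\Ext^i(X,\omega)_\fm = 0$ for $d(\fm)<i$. This gives (a) and (b), and (c) holds as $\Lambda$ acts centrally on $W$. For an Artin algebra $A$ we obtain $\omega = \Du A$, which is our choice unless stated otherwise.

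(2) For algebras over a field, an Auslander dualizing complex in the sense of Yekutieli and Zhang satisfies (b) by definition and (a) by \cite[Theorem 2.10]{YZ}. Condition (c) holds if $-j$ is the Gelfand--Kirillov dimension, since the latter is symmetric. Such a complex exists for every filtered algebra whose associated graded algebra is commutative, affine and connected \cite[Section 6]{YZ}. This includes the factor rings of enveloping algebras of finite dimensional Lie algebras.
\end{Example}

\begin{Definition}
Let $\omega$ be a dualizing complex. The triangulated equivalence
\[ \nuK \colon \Kp \to \Km \]
sends $F$ to a projective resolution of $\Delta'(F^\ast) \simeq F \otimes_R \omega$. A triangulated subcategory $\TT$ of $\KKp R$ is \textit{$\nuK$-closed} if $\nuK(\TT \cap \Kp) \subseteq \TT$. The smallest one containing $\LL_R$ is the \textit{Nakayama closure} of $\LL_R$.

Put $\nu = - \otimes_R W$. Let $\stp R$ be the class of modules $E$ with $\nu^m E \in \PP_R$ for all $m \geqslant 0$. We define $\Hstp R$ as in Definition~\ref{Def:HP}, with $\stp R$ in place of $\PP_R$.
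\end{Definition}

For an Artin algebra $A$, the functor $\nu$ is the usual Nakayama functor, and $\stp A$ consists of the direct sums of finitely generated strongly projective-injective modules. So these definitions extend those of \cite{Nitsche}.

From now on, $\omega$ is admissible. For a complex $X$ with bounded cohomology we put $\rho_\fp(X) = \sum_i \rho_\fp(\HH^i(X))$, without signs. The next lemma is the main step.

\begin{Lemma} \label{Lem:key}
The following holds.
\begin{itemize}
\item[(1)] For each $\fp \in \Sigma$ there is an integer $a(\fp)$ such that $\rho'_\fp(\Ext^i_R(X,\omega)) = 0$ for all $X \in \rmod R$ and all $i \neq a(\fp)$.
\item[(2)] There is a permutation $\sigma$ of $\Sigma$ with $\rho'_\fp(\Delta X) = \rho_{\sigma(\fp)}(X)$ for all $X \in \Db(\rmod R)$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} Write $\lambda = \rho'_\fp$. For $X \in \Db(\rmod R)$ there is a spectral sequence of finitely generated left modules
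\[ \Ext^u_R(X,\HH^v(\omega)) \Longrightarrow \HH^{u+v}(\Delta X), \]
whose $(u,v)$-term is a subquotient of a finite sum of copies of $\HH^v(\omega)$. Since $\Delta$ is dense, this forces $\lambda(W)>0$. Let $a = a(\fp)$ be minimal such that $B = \HH^a(\omega)$ has $\lambda(B)>0$. For $X \in \rmod R$, the spectral sequence gives
\begin{equation} \label{Eq:lowest}
\lambda(\Ext^i_R(X,\omega)) = 0 \ \text{ for } i<a, \qquad \lambda(\Ext^a_R(X,\omega)) = \lambda(\Hom_R(X,B)).
\end{equation}
Suppose that $M = \Ext^i_R(X,\omega)$ has $\lambda(M)>0$. We have to show that $i \leqslant a$.

Let $B_0$ be the largest left submodule of $B$ with $\lambda(B_0) = 0$. It is stable under left linear endomorphisms, hence a subbimodule. The quotient $\bar B = B/B_0$ is non-zero, and $\lambda$ is positive on each of its non-zero left submodules. By Lemma~\ref{Lem:rank}(2), the injective hull of the left module $\bar B$ is a sum of copies of $E'_\fp$. By Lemma~\ref{Lem:rank}(1), it receives a non-zero map from $M$. The image meets $\bar B$ in a non-zero submodule, which has grade at least $i$ by (a) and (b).

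Consequently, the largest left submodule $B_1$ of $\bar B$ of grade at least $i$ is non-zero. It exists and is a subbimodule by (a). By (c), it has grade at least $i$ as a right module. Let $\fa$ be its right annihilator. Since $B_1$ is finitely generated on the left, the right module $R/\fa$ embeds into a finite sum of copies of $B_1$. Hence $j(R/\fa) \geqslant i$.

On the other hand, consider the exact sequence of left modules
\[ \Hom_R(R/\fa,B) \to \Hom_R(R/\fa,\bar B) \to \Ext^1_R(R/\fa,B_0). \]
The middle term contains $B_1$, so $\lambda$ is positive on it. The last term is a subquotient of a finite sum of copies of $B_0$, so $\lambda$ vanishes on it. Thus $\lambda$ is positive on the first term. By \eqref{Eq:lowest}, $\Ext^a_R(R/\fa,\omega) \neq 0$. Therefore $a \geqslant j(R/\fa) \geqslant i$.

\textit{Ad (2).} By (1), the function $X \mapsto \rho'_\fp(\Ext_R^{a(\fp)}(X,\omega))$ on $\rmod R$ is additive. By Lemma~\ref{Lem:rank}(3), it equals $\sum_\fq c_{\fp\fq}\,\rho_\fq$ with $c_{\fp\fq} \in \ZZ_{\geqslant 0}$. For $X \in \Db(\rmod R)$, consider the spectral sequence $\Ext^u_R(\HH^{-v}(X),\omega) \Rightarrow \HH^{u+v}(\Delta X)$. As $\rho'_\fp$ vanishes outside the column $u = a(\fp)$, we get
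\[ \rho'_\fp(\Delta X) = \sum_\fq c_{\fp\fq}\,\rho_\fq(X). \]
By symmetry, there is a corresponding matrix for $\Delta'$. Since $\Delta$ and $\Delta'$ are quasi-inverse, the two matrices are mutually inverse. So $(c_{\fp\fq})$ is a permutation matrix.
\end{proof}

Let $\pi \colon I \to \Sigma$ be the injective map $\fp \mapsto \sigma(t(\fp))$. It describes both Nakayama functors.

\begin{Lemma} \label{Lem:pi}
The following holds.
\begin{itemize}
\item[(1)] For $J \subseteq I$ and $F \in \Kp$, we have $F \in \cH_J$ if and only if $\nuK F \in \cH_{\pi(J)}$.
\item[(2)] For $\fp \in I$, the module $\nu E_\fp$ is a non-zero direct sum of copies of $E_{\pi(\fp)}$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} Let $\fp \in I$. By Lemma~\ref{Lem:basic}(1) and flatness, $\Hom_R(\HH^i(F),E_\fp) \simeq E_\fp \otimes \HH_i(F^\ast)$. By Lemmas~\ref{Lem:rank}(1) and~\ref{Lem:flatinj}(2), all $\rho_\fp(\HH^i(F))$ vanish if and only if $\rho'_{t(\fp)}(F^\ast) = 0$. Since $F^\ast \simeq \Delta(\nuK F)$, the latter number is $\rho_{\pi(\fp)}(\nuK F)$ by Lemma~\ref{Lem:key}(2).

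\textit{Ad (2).} For $X \in \rmod R$ we have $\Hom_R(P_X,E_\fp \otimes \omega) \simeq E_\fp \otimes \Hom_R(P_X,\omega)$. Thus
\[ \Ext^i_R(X,E_\fp \otimes_R \omega) \simeq E_\fp \otimes_R \Ext^i_R(X,\omega). \]
Put $a = a(t(\fp))$. By Lemmas~\ref{Lem:flatinj}(2) and~\ref{Lem:key}, this group vanishes for $i \neq a$, and it vanishes for $i = a$ if and only if $\rho_{\pi(\fp)}(X) = 0$. Taking $X = R$, we see that $E_\fp \otimes \omega$ is quasi-isomorphic to $(\nu E_\fp)[-a]$. Hence $\Ext^1_R(X,\nu E_\fp) = 0$ for all $X \in \rmod R$, and $\nu E_\fp$ is injective by Baer's criterion. Moreover, $\Hom_R(X,\nu E_\fp) = 0$ if and only if $\rho_{\pi(\fp)}(X) = 0$. Apply Lemma~\ref{Lem:rank}(2).
\end{proof}

\begin{Theorem} \label{Thm:closure}
Let $R$ be a noetherian ring with an admissible dualizing complex. Then $\Hstp R$ is the smallest $\nuK$-closed triangulated subcategory of $\KKp R$ containing $\LL_R$.
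\end{Theorem}
\begin{proof}
Let $I_\infty$ be the set of $\fp \in I$ whose iterated images under $\pi$ all lie in $I$. Since $\pi$ is injective and $I$ is finite, $\pi(I_\infty) = I_\infty$. By Lemmas~\ref{Lem:flatinj}(1) and~\ref{Lem:pi}(2), the class $\stp R$ consists of the direct sums of modules $E_\fp$ with $\fp \in I_\infty$. Hence $\Hstp R = \cH_{I_\infty}$. This triangulated subcategory contains $\LL_R$, and it is $\nuK$-closed by Lemma~\ref{Lem:pi}(1).

Let $\TT$ be any $\nuK$-closed triangulated subcategory containing $\LL_R$. By Theorem~\ref{Thm:hull}, it contains $\cH_I$. Choose $J \subseteq I$ minimal with $\cH_J \subseteq \TT$. Then $P_X \in \TT$ for all $X \in \cS_J$. For $X \in \cS_{\pi(J)}$, Lemma~\ref{Lem:pi}(1) gives $\nuK^{-1}P_X \in \cH_J$, so again $P_X \in \TT$.

Now let $X \in \cS_{J \cap \pi(J)}$. A factor of a standard filtration of $X$ has non-zero reduced rank at no more than one prime, and this prime is not in $J \cap \pi(J)$. So each factor lies in $\cS_J$ or in $\cS_{\pi(J)}$, and $P_X \in \TT$. Lemma~\ref{Lem:remove}(2) yields $\cH_{J \cap \pi(J)} \subseteq \TT$. By minimality $J \subseteq \pi(J)$, and therefore $J = \pi(J)$. Thus $J \subseteq I_\infty$ and $\cH_{I_\infty} \subseteq \cH_J \subseteq \TT$.
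\end{proof}

\section{Grothendieck groups} \label{Sec:G0}

Let $A$ be an Artin algebra with indecomposable projective modules $P_1,\dots,P_n$. Let $S_i$ be the top of $P_i$ and $S_i'$ the top of $P_i^\ast$. The two Cartan matrices are $C = ([P_j:S_i])_{i,j}$ and $C' = ([P_j^\ast:S'_i])_{i,j}$. Let $\Gamma_A$ be the quotient of $\ZZ^n$ by the subgroup generated by the rows of $C$ and $C'$. For an algebra over an algebraically closed field, $C'$ is the transpose of $C$.

\begin{Theorem} \label{Thm:G0}
Let $\cX$ be a Serre subcategory of $\rmod A$ that contains $\cS$ and has $m$ simple objects. Then $G_0(\cH_\cX) \simeq \ZZ^m \oplus \Gamma_A$.

In particular, $G_0(\HP A) \simeq \ZZ^{n-p} \oplus \Gamma_A$ and $G_0(\Hstp A) \simeq \ZZ^{n-s} \oplus \Gamma_A$, where $p$ and $s$ count the indecomposable modules in $\PP_A$ and $\stp A$ respectively.
\end{Theorem}
\begin{proof}
Put $N = G_0(\rmod A) \oplus G_0(\rmod A^{\op}) \simeq \ZZ^{2n}$. Let $N_0$ be the subgroup generated by the elements $(-[P],[P^\ast])$ with $P \in \proj A$. It is the column span of the $2n \times n$ matrix with blocks $-C$ and $C'$. The Smith normal form gives $N/N_0 \simeq \ZZ^n \oplus \Gamma_A$.

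For $F \in \cH$, the complexes $\tau_{<0}F$ and $(\tau_{\geqslant 0}F)^\ast$ have bounded cohomology. Their Euler characteristics define an element $\chi(F) \in N/N_0$, and $\chi$ is additive on termwise split exact sequences. If $F$ is contractible, the pair of Euler characteristics is $(-[P],[P^\ast])$ with $P = \im d^{-1}$ projective, so $\chi(F) = 0$. Hence $\chi$ induces a homomorphism $G_0(\cH_\cX) \to N/N_0$. Note that $\chi(P_X)$ is represented by $([X],0)$.

For $M \in \rmod A^{\op}$ with projective resolution $Q_M$, let $L_M$ be the cone of the morphism $P_{M^\ast} \to Q_M^\ast$ that induces the identity of $M^\ast$ in degree zero. These cones are exactly the objects of $\cH^{[1,1]} = \LL_A[-1]$, and $\chi(L_M)$ is represented by $v_M = (-[M^\ast],[M])$.

Suppose that $0 \to M_1 \to M_2 \to M_3 \to 0$ is exact. Let $Y$ be the image and $Z$ the cokernel of $M_2^\ast \to M_1^\ast$. Then $Z$ embeds into $\Ext^1(M_3,A) \simeq \HH^1(L_{M_3})$, so $Z \in \cS$. Apply the horseshoe lemma to the given sequence and to $0 \to M_3^\ast \to M_2^\ast \to Y \to 0$. This gives a termwise split exact sequence $0 \to L_{M_3} \to L_{M_2} \to G \to 0$, where $G$ is the cone of $P_Y \to Q_{M_1}^\ast$. The octahedral axiom for $P_Y \to P_{M_1^\ast} \to Q_{M_1}^\ast$ gives a distinguished triangle $P_Z \to G \to L_{M_1} \to$. Hence, in $G_0(\cH_\cX)$ and in $N$ respectively,
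\begin{equation} \label{Eq:relation}
[L_{M_2}] = [L_{M_1}] + [L_{M_3}] + [P_Z], \qquad v_{M_2} = v_{M_1} + v_{M_3} + ([Z],0).
\end{equation}

The elements $([S_i],0)$ and $v_{S'_i}$ form a basis of $N$. Let $V$ be spanned by all $v_{S'_i}$ and those $([S_i],0)$ with $S_i \in \cX$. Define $\theta \colon V \to G_0(\cH_\cX)$ by sending these elements to $[L_{S'_i}]$ and $[P_{S_i}]$ respectively. Then $\theta([X],0) = [P_X]$ for $X \in \cX$. By \eqref{Eq:relation} and induction on the length, $v_M \in V$ and $\theta(v_M) = [L_M]$ for all $M$. So $\theta$ is surjective by Lemma~\ref{Lem:remove}(2).

If $M$ is projective, then $L_M$ is contractible. Thus $N_0 \subseteq \Ker\theta$. Conversely, $\chi \circ \theta$ is the canonical map $V \to N/N_0$, so $\Ker\theta \subseteq N_0$. We obtain $G_0(\cH_\cX) \simeq V/N_0$ and
\[ G_0(\cH_\cX) \oplus \ZZ^{n-m} \simeq N/N_0 \simeq \ZZ^n \oplus \Gamma_A. \]
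Cancellation for finitely generated abelian groups finishes the proof.
\end{proof}

\section{Triangulated equivalences} \label{Sec:equiv}

Let $A$ be a finite dimensional $k$-algebra and $\omega = \Du A$. We show that $\nuK$, together with its domain and codomain, is determined by the triangulated category $\Hp A$. Sufficiency in (1) and (2) below is \cite[Lemma 4.12]{Nitsche}. Part (3) is a form of partial Serre duality; cf.\ \cite{OPS}.

\begin{Lemma} \label{Lem:intrinsic}
Let $F \in \cH$.
\begin{itemize}
\item[(1)] $F \in \Km$ if and only if each $G \in \cH$ satisfies $\Hom_\cK(F,G[-i]) = 0$ for $i \gg 0$.
\item[(2)] $F \in \Kp$ if and only if each $G \in \cH$ satisfies $\Hom_\cK(G,F[-i]) = 0$ for $i \gg 0$.
\item[(3)] For $F \in \Kp$ and $G \in \Km$, we have $\Du\Hom_\cK(F,G) \simeq \Hom_\cK(G,\nuK F)$, naturally in both variables.
\end{itemize}
\end{Lemma}
\begin{proof}
If $F$ is left bounded and $Y$ is a right bounded complex of modules, each term of the total Hom complex is a finite product. Hence
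\begin{equation} \label{Eq:tensor}
\Hom_A^\bullet(F,Y) \simeq Y \otimes_A F^\ast.
\end{equation}

\textit{Ad (1) and (2).} If $F$ is right bounded, morphisms from $F$ may be computed in the derived category. They vanish as stated, because the cohomology of $G$ is left bounded.

Conversely, put $S = A/\operatorname{rad} A$ and let $Y$ be the cone of $P_S \to S$, a right bounded acyclic complex. There are no non-zero morphisms from $\tau_{<0}F$ to shifts of $Y$. The same holds for $\tau_{\geqslant 0}F$ by \eqref{Eq:tensor}, and hence for $F$. We may assume that the differentials of $F$ are radical. Then
\[ \Hom_\cK(F,P_S[-i]) \simeq \Hom_\cK(F,S[-i]) \simeq \Hom_A(F^i,S). \]
So the condition for $G = P_S$ forces $F^i = 0$ for $i \gg 0$. Part (2) follows by applying $(-)^\ast$.

\textit{Ad (3).} By \eqref{Eq:tensor} and adjunction, $\Du\Hom_A^\bullet(F,G) \simeq \Hom_A^\bullet(G,\Du(F^\ast))$. Take cohomology in degree zero. As $G$ is a right bounded complex of projective modules, we may replace $\Du(F^\ast)$ by its projective resolution $\nuK F$.
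\end{proof}

An algebra has \textit{$\nu$-dominant dimension at least $1$} if the injective hull of its regular module is strongly projective-injective. By \cite[Theorem 4.3]{FHK}, a derived equivalence between two such algebras restricts to an equivalence between the bounded homotopy categories of finitely generated strongly projective-injective modules.

\begin{Theorem} \label{Thm:equiv}
Let $A$ and $B$ be finite dimensional $k$-algebras and let $\alpha \colon \Hp A \to \Hp B$ be a $k$-linear triangulated equivalence. Then $\alpha$ restricts to equivalences between the subcategories $\Km$ and between the subcategories $\Kp$, and there is a natural isomorphism $\alpha \circ \nuK \simeq \nuK \circ \alpha$.

If $A$ and $B$ have $\nu$-dominant dimension at least $1$, then $\alpha$ restricts to an equivalence $\Hstp A \to \Hstp B$.
\end{Theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{Lem:intrinsic}(1,2). For $F \in \Kp$ and $G \in \Km$, Lemma~\ref{Lem:intrinsic}(3) gives natural isomorphisms
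\[ \Hom(\alpha G,\alpha\nuK F) \simeq \Du\Hom(F,G) \simeq \Du\Hom(\alpha F,\alpha G) \simeq \Hom(\alpha G,\nuK\alpha F). \]
The Yoneda lemma in $\Km$ yields $\alpha\nuK F \simeq \nuK\alpha F$, naturally in $F$.

Finally, the restriction of $\alpha$ to $\Km \simeq \Db(\rmod A)$ is a derived equivalence. Under the last hypothesis, it identifies the bounded complexes of finitely generated strongly projective-injective modules over $A$ and $B$. Hence $\alpha$ identifies their left perpendicular categories, which are $\Hstp A$ and $\Hstp B$.
\end{proof}

\section{Two counterexamples} \label{Sec:examples}

We first show that coherence cannot be omitted from Theorem~\ref{Thm:hull}. The idea is to adjoin an infinitely generated ideal of square zero to a Nakayama algebra, so that only selected complexes keep their exactness properties.

\begin{Proposition} \label{Prop:ex1}
There is a semiprimary $k$-algebra $R$ such that the triangulated subcategory of $\KKp R$ generated by $\LL_R$ is not thick.
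\end{Proposition}
\begin{proof}
Let $A$ be the path algebra of $1 \to 2 \to \cdots \to 10$ modulo all paths of length $4$. The projective module $P_a$ is uniserial with factors $a, \dots, \min\{a+3,10\}$ from the top. The non-projective indecomposable modules are $X_{a,b} = \Cok(P_b \to P_a)$ with $1 \leqslant a<b \leqslant \min\{a+3,10\}$. The corresponding complex in $\LL_A$ is
\[ F_{a,b} \colon \quad \cdots \to P_{b+4} \to P_{a+4} \to P_b \to P_a \to P_{b-4} \to P_{a-4} \to \cdots. \]
Here $P_a$ is in degree zero, $P_c = 0$ for $c \notin \{1,\dots,10\}$, and all differentials between non-zero terms are non-zero. Every object of $\LL_A$ is a finite direct sum of such complexes.

Let $\TT$ be the triangulated subcategory generated by $F_{1,3}$ and $F_{2,4}$. The almost split sequence $0 \to X_{2,4} \to X_{1,4} \oplus X_{2,3} \to X_{1,3} \to 0$ starts in a non-projective module, so it stays exact under $(-)^\ast$. A sequence with this property gives a distinguished triangle of the corresponding complexes; see \cite[Proposition 3.6]{Kato2} and \cite[Proposition 1.5]{Nitsche}. Hence $F_{1,4} \oplus F_{2,3} \in \TT$. In the group $G_0(\cK^b(\proj A))$, which is free on the $[P_c]$, the coefficients of $[P_1]$ and $[P_3]$ add up to zero for $F_{1,3}$ and $F_{2,4}$, but not for $F_{2,3}$. Hence $F_{2,3} \notin \TT$.

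Let $T$ be the sum of the simple left modules at the vertices $1,2,4,6,8$, and let $S$ be the sum of the simple right modules at $3,5,7,9,10$. Consider the bimodule $B = A \oplus (T \otimes_k S)$ and the following condition on $F \in \KKp A$:
\begin{equation} \label{Eq:star}
\HH^{<0}(F \otimes_A B) = 0 \quad\text{and}\quad \HH_{\geqslant 0}(B \otimes_A F^\ast) = 0.
\end{equation}
For a complex with radical differentials, it says that $F \in \LL_A$, that $P_1,P_2,P_4,P_6,P_8$ occur only in degrees $\geqslant 0$, and that the other $P_c$ occur only in degrees $<0$. This holds for $F_{1,3}$ and for $F_{8,10}$, which is a shift of $F_{2,4}$. If $b-a$ is odd, it fails for $F_{a,b}$, since one of $P_6,P_8$ occurs in a lower degree than one of $P_3,P_5$. If $b-a = 2$, then $F_{a,b}$ is a shift of $F_{1,3}$ or $F_{2,4}$. So the complexes satisfying \eqref{Eq:star} generate exactly $\TT$.

Let $R = A \ltimes B^{(\mathbb N)}$ be the trivial extension by a countably infinite direct sum of copies of $B$. It is semiprimary. If $F$ satisfies \eqref{Eq:star}, then $F \otimes_A R \in \LL_R$.

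Conversely, let $L \in \LL_R$ and $F = L \otimes_R A$. We claim that $F$ satisfies \eqref{Eq:star}. Since the kernel of $R \to A$ is nilpotent, $L^i \simeq F^i \otimes_A R$. Fix $i<0$. The two differentials at $L^i$ are defined over a subring $R_m = A \ltimes B^m$. Any further copy of $B$ is a direct summand of $R$ as an $R_m$-bimodule, and $R_m$ acts on it through $A$. Hence $\HH^i(F \otimes_A B)$ is a direct summand of the abelian group $\HH^i(L) = 0$. The same argument applies to $L^\ast$ in degrees $i \geqslant 0$, which proves the claim.

Let $\TT_R$ be the triangulated subcategory generated by $\LL_R$. We have shown that $- \otimes_A R$ maps $\TT$ into $\TT_R$ and that $- \otimes_R A$ maps $\TT_R$ into $\TT$. Therefore $(F_{1,4} \oplus F_{2,3}) \otimes_A R$ lies in $\TT_R$, while its direct summand $F_{2,3} \otimes_A R$ does not.
\end{proof}

We close with the corresponding statement for Theorem~\ref{Thm:closure}.

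\begin{Proposition} \label{Prop:ex2}
There is a finite dimensional algebra $A$ with a dualizing complex $\omega$ such that the Nakayama closure of $\LL_A$ with respect to $\omega$ is not thick.
\end{Proposition}
\begin{proof}
Let $A$ be the algebra with quiver $1 \rightrightarrows 2 \to 3$ and radical square zero. It has finite global dimension, so $\cH \simeq \Db(\rmod A)$. Write $s_i = [S_i]$. The indecomposable projective modules have classes $s_1+2s_2$, $s_2+s_3$, $s_3$, and the corresponding injective modules have classes $s_1$, $2s_1+s_2$, $s_2+s_3$. The only indecomposable projective-injective module is the injective hull of $S_3$. By Example~\ref{Ex:quotient}(1), $\cH/\HP A \simeq \Db(\rmod k)$. By Theorem~\ref{Thm:quotient}, the only thick subcategories of $\cH$ containing $\LL_A$ are therefore $\HP A$ and $\cH$.

The derived Nakayama functor $\Phi = - \otimes^{\mathbf L}_A \Du A$ acts on $G_0(\cH)$ by
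\[ s_1 \mapsto -3s_1+2s_3, \qquad s_2 \mapsto 2s_1-s_3, \qquad s_3 \mapsto s_2+s_3. \]
It follows that $\Phi^3$ acts as the identity modulo $2$ and that $\Phi^3(s_2) = 16s_1+3s_2-8s_3$.

Let $\omega = \Du A \otimes^{\mathbf L}_A \Du A \otimes^{\mathbf L}_A \Du A$. This is an invertible complex of bimodules over an algebra of finite global dimension, hence a dualizing complex. The associated functor $\nuK$ is $\Phi^3$. Let $\TT$ be the Nakayama closure. The complexes in $\cH$ whose class has an even coefficient at $s_3$ form a $\nuK$-closed triangulated subcategory containing $\HP A$. Thus $\TT \subsetneq \cH$. On the other hand, $\TT$ contains $\HP A$, hence $P_{S_2}$ and $\Phi^3(P_{S_2})$. The class of the latter has coefficient $-8$ at $s_3$, so $\TT \neq \HP A$. Consequently, $\TT$ is not thick.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH} D.~Bravo, J.~Gillespie and M.~Hovey, \textit{The stable module category of a general ring}, arXiv:1405.5768.

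\bibitem{FHK} M.~Fang, W.~Hu and S.~Koenig, \textit{Derived equivalences, restriction to self-injective subalgebras and invariance of homological dimensions}, arXiv:1607.03513.

\bibitem{GW} K.~R.~Goodearl and R.~B.~Warfield, Jr., \textit{An introduction to noncommutative Noetherian rings}, second edition, Cambridge University Press, 2004.

\bibitem{RD} R.~Hartshorne, \textit{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{Herzog} I.~Herzog, \textit{The Ziegler spectrum of a locally coherent Grothendieck category}, Proc. London Math. Soc. 74 (1997), 503--558.

\bibitem{Iyama} O.~Iyama, \textit{Symmetry and duality on $n$-Gorenstein rings}, J. Algebra 269 (2003), 528--535.

\bibitem{IKM} O.~Iyama, K.~Kato and J.~Miyachi, \textit{Recollement of homotopy categories and Cohen--Macaulay modules}, J. K-Theory 8 (2011), 507--542.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \textit{Categories and sheaves}, Springer, 2006.

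\bibitem{Kato1} K.~Kato, \textit{Stable module theory with kernels}, Math. J. Okayama Univ. 43 (2001), 31--41.

\bibitem{Kato2} K.~Kato, \textit{Morphisms represented by monomorphisms}, J. Pure Appl. Algebra 208 (2007), 261--283.

\bibitem{Krause} G.~Krause, \textit{Additive rank functions in noetherian rings}, J. Algebra 130 (1990), 451--461.

\bibitem{Miyachi} J.~Miyachi, \textit{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991), 463--483.

\bibitem{Nitsche} S.~Nitsche, \textit{A triangulated hull and a Nakayama closure of the stable module category inside the homotopy category}, arXiv:2109.11868.

\bibitem{OPS} S.~Oppermann, C.~Psaroudakis and T.~Stai, \textit{Partial Serre duality and cocompact objects}, arXiv:2104.12498.

\bibitem{YZ} A.~Yekutieli and J.~J.~Zhang, \textit{Rings with Auslander dualizing complexes}, J. Algebra 213 (1999), 1--51.

\bibitem{ZZ} G.~Zhou and A.~Zimmermann, \textit{Verdier quotients of homotopy categories}, arXiv:1711.05445.

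\end{thebibliography}

\end{document}
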